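\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cnd}[thm]{Condition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\one}{\mathbf 1}

\begin{document}

\begin{center}
{\large\bf A Direct Proof of the Linear Programming Formulations\\[4pt]
of Singular Stochastic Control Problems}
\bigskip

Claude. Autonomous unpublished manuscript
\end{center}

{\footnotesize
\noindent{\bf Abstract.} Kurtz and Stockbridge showed that singular control problems with budget constraints, under a long-term average or a discounted criterion, are equivalent to linear programs over occupation measures and have optimal relaxed controls of feedback type. The difficulty is to produce a process from a feasible pair of measures. This paper gives a short construction that treats both criteria at once. An inequality for maxima of test functions and a finite-dimensional separation argument turn the adjoint equation into a transition kernel. The jump processes driven by such kernels have nearly the prescribed occupation measures, and one passage to the limit gives the solution. No earlier existence theorem for martingale problems is used, and a separability hypothesis is dropped. Three examples locate the points at which the original statements need adjustment.

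\medskip
\noindent{\bf Abbreviated Title.} A direct proof of linear programming for singular control.
\par}

\section{Introduction}

A singularly controlled process $X$ can be described by two operators $A$ and $B$ and the demand that
\[
f(X(t))-\int_0^t Af(X(s),u(s))\,ds-\int_0^t Bf(X(s),u(s))\,d\xi(s)
\]
be a martingale for each test function $f$. Here $u$ is the control, and the increasing process $\xi$ records reflections, impulses and other actions that take no time. Taking expectations shows that the occupation measures of $(X,u)$ with respect to $ds$ and $d\xi$ satisfy a linear equation. If every solution of that equation comes from a process, then the control problem is a linear program.

This paper gives a simpler proof of the main results of \citet{KS17}, their Theorems 2.1 and 3.3. These assert the equivalence, together with the existence of optimal feedback controls, for the long-term average and discounted criteria.

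Linear programs for Markov decision problems go back to \citet{Ma60}. In continuous time, absolutely continuous control was treated by \citet{St90}, \citet{BB96} and \citet{KS98}, all building on the criterion of \citet{Ec82} for invariant measures. \citet{KS01} obtained stationary solutions of singular problems as limits of solutions of nonsingular ones, which are themselves constructed by approximation. \citet{KS17} quote that theorem for the long-term average criterion. For the discounted criterion they apply it on an enlarged state space, cut out one cycle of an auxiliary Markov chain, change the probability measure, and identify the cost by a lemma on stationary random measures. Recent work continues to quote these existence results; see, for example, \citet{STH26}.

The observation made here is that the singular term and the discounting can both be put into the first approximation, a single step of a Markov chain. The later constructions are then unnecessary. Several ingredients are borrowed. The use of convex polynomials and the Hahn--Banach theorem to obtain approximating jump processes is the method of \citet{Ec82} and \citet[Theorem 4.9.17]{EK86}; \citet{KR14} use approximating chains for reflected diffusions. Lemma~\ref{lem:kernel} is an argument in the manner of \citet{Sr65}. The embedding in a cube follows \citet{BK93}, and the projection of the singular measure follows \citet{KS01}. The restoration of lost mass and the routine arguments of Proposition~\ref{prop:compact} and Sections~\ref{sec:lta} and~\ref{sec:disc} follow \citet{KS17}.

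Section~\ref{sec:form} formulates the problems and Section~\ref{sec:prelim} collects some technical results. Section~\ref{sec:exist} contains the construction. The two equivalence theorems are deduced in Sections~\ref{sec:lta} and~\ref{sec:disc}. Read literally, the original statements fail at three points, which are listed in Remark~\ref{rem:reading}; Section~\ref{sec:ex} gives the counterexamples.

\subsection{Formulation of singular control problems}\label{sec:form}

Let $E$ and $U$ be complete, separable metric spaces, and let $\U\subset E\times U$ be the closed set of permitted state--control pairs. The symbols $\overline C$, $\mathcal P$ and $\mathcal M$ denote bounded continuous functions, probability measures and finite measures. We write $\mu g=\int g\,d\mu$ and, for a kernel $R$, $Rg(x)=\int g(w)R(x,dw)$ and $\nu R=\int\nu(dx)R(x,\cdot)$.

\begin{cnd}\label{cnd:gen}
\begin{itemize}
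\item[(i)] $\D\subset\overline C(E)$ is an algebra that contains the constants and separates points, and $A,B:\D\to C(E\times U)$ are linear.
\item[(ii)] There are continuous $\psi_A,\psi_B\ge1$ such that $Af/\psi_A$ and $Bf/\psi_B$ are bounded on $\U$ for each $f\in\D$.
\item[(iii)] For each $u$, the operators $f\mapsto Af(\cdot,u)$ and $f\mapsto Bf(\cdot,u)$ are pre-generators.
\end{itemize}
\end{cnd}

We use only the following part of the definition of a pre-generator. For each $(x,u)$ there are $\lambda_k\ge0$ and $q_k\in\mathcal P(E)$ with
\begin{equation}\label{pregen}
Af(x,u)=\lim_{k\to\infty}\lambda_k\,(q_kf-f(x)),\qquad f\in\D,
\end{equation}
and likewise for $B$. \citet{KS17} also assume that countably many test functions determine the martingale problem. That assumption is not needed here.

The costs are $c_0$ and $c_1$. For $i=1,\dots,m$, the budget functions are $g_i$ and $h_i$ and the budget is $K_i\in(0,\infty)$.

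\begin{cnd}\label{cnd:cost}
\begin{itemize}
\item[(a)] $c_0,c_1,g_i,h_i$ are nonnegative and lower semicontinuous on $E\times U$, and $c_0,c_1$ are inf-compact (have compact sublevel sets).
\item[(b)] $\psi_A\le a_0c_0^\beta+b_0$ and $\psi_B\le a_1c_1+b_1$, for positive constants $a_j,b_j$ and some $\beta\in[0,1)$.
\item[(c)] One of $c_1,h_1,\dots,h_m$ is bounded away from $0$.
\item[(d)] Either every $Bf$ is bounded, or $E\times U$ has a compactification to which every $Bf/\psi_B$ extends continuously and on which $c_1/\psi_B$, extended by upper limits, is lower semicontinuous.
\end{itemize}
\end{cnd}

\noindent
{\em Singular actions.}\/ Under the first alternative in (d), put $Z=\U$. Under the second, let $Z$ be the closure of $\U$ in the compactification, which is taken to be metrizable, as the sequential arguments of \citet{KS17} presuppose. In that case we divide $B$, $c_1$ and $h_i$ by $\psi_B$ and multiply singular measures by $\psi_B$, keeping the same names. We extend $Bf$ and $c_1$ as in (d), and $h_i$ by lower limits. In both cases $c_1$ and $h_i$ are lower semicontinuous on $Z$, $c_1$ is inf-compact, and
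\begin{equation}\label{Z}
Bf\in\overline C(Z),\qquad \inf_Z\Big(c_1+\sum_i h_i\Big)>0 .
\end{equation}
On $\U$ the lower bound follows from (b) and (c). At a point of $Z\setminus\U$ the original $c_1$ tends to infinity, so the new one is at least $1/a_1$.

\medskip\noindent
{\em Dynamics.}\/ Consider an $E\times\mathcal P(U)$-valued progressive process $(X,\Lambda)$, an $\F_0$-measurable initial state $X(0-)\in E$, and an adapted random measure $\Gamma$ on $Z\times[0,\infty)$ that is finite on bounded time intervals. Suppose that, almost surely, $\delta_{X(t)}\times\Lambda_t$ is carried by $\U$ for almost every $t$. We call $(X,\Lambda,\Gamma)$ a {\em solution} if there is a set $T\subset[0,\infty)$ with Lebesgue-null complement such that, for each $f\in\D$,
\begin{equation}\label{mg}
M_f(t)=f(X(t))-f(X(0-))-\int_0^t\!\int_U Af(X(s),u)\Lambda_s(du)\,ds-\int_{Z\times[0,t]}Bf\,d\Gamma
\end{equation}
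is a martingale indexed by $t\in T$, with $\EE[M_f(t)\mid X(0-)]=0$.

A solution is {\em classical} if $T=[0,\infty)$, $X(0-)=X(0)$ and $\Gamma(Z\times\{0\})=0$. The admissible solutions of \citet{KS17} are classical once any mass of $\Gamma$ at time $0$ is deleted. Such mass does not affect their martingale condition and only adds to the costs.

\medskip\noindent
{\em Decision criteria and constraints.}\/ A weight $\theta\ge0$ on $[0,\infty)$ assigns to a solution the occupation measures
\[
H\mapsto\EE\int_0^\infty\!\!\int_U\theta(s)\one_H(X(s),u)\Lambda_s(du)\,ds,\qquad
H\mapsto\EE\int_{H\times[0,\infty)}\theta(s)\,\Gamma(dz\times ds)
\]
on $\U$ and $Z$. Denote them by $(\mu_0^t,\mu_1^t)$ when $\theta=t^{-1}\one_{[0,t]}$, and by $(\mu_0^{\rm d},\mu_1^{\rm d})$ when $\theta(s)=\alpha e^{-\alpha s}$ with $\alpha>0$. The two criteria are
\[
J_0=\limsup_{t\to\infty}\,(\mu_0^tc_0+\mu_1^tc_1),\qquad J_\alpha=\alpha^{-1}(\mu_0^{\rm d}c_0+\mu_1^{\rm d}c_1).
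\]
The $i$th budget constraint says that the same expression, with $(g_i,h_i)$ in place of $(c_0,c_1)$, is at most $K_i$. In the discounted problem $X(0-)$ has a given distribution $\nu_0$.

For $\alpha\ge0$ put $A^\alpha f=Af+\alpha(\nu_0f-f)$. The {\em adjoint equation} for $(\mu_0,\mu_1)\in\mathcal P(\U)\times\mathcal M(Z)$ is
\begin{equation}\label{adj}
\mu_0A^\alpha f+\mu_1Bf=0,\qquad f\in\D .
\end{equation}
It is understood to include the integrability of $Af$ and $Bf$, which is automatic for pairs of finite cost.

\medskip\noindent
{\em Feedback form.}\/ Write $\mu_0(dx\times du)=\rho(dx)\eta_0(x,du)$. For $z\in Z$, let $\pi(z)$ be the limit in $E$ of the state coordinate of $(x,u)\in\U$ as $(x,u)\to z$, if that limit exists, and let $\pi(z)=z$ otherwise. The limit exists on a $G_\delta$ set $Z_0\supset\U$, so $\pi$ is a Borel map into the standard Borel space $S=E\sqcup(Z\setminus Z_0)$. Let $\sigma=\mu_1\circ\pi^{-1}$ and disintegrate $\mu_1=\sigma\eta_1$ along $\pi$.

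If $Z=\U$, or if only the control space is compactified, then $S=E$ and this is the usual formula $\mu_1(dx\times du)=\sigma(dx)\eta_1(x,du)$.

\begin{rem}\label{rem:reading}
This formulation departs from the printed one in three respects.
\begin{itemize}
\item[(1)] Under the second alternative in (d), singular actions range over the compact space $Z$. \citet{KS17} pass to the compactification themselves, inside the proof of their Proposition 1.13.
\item[(2)] A discounted solution may begin with a jump, so $\nu_0$ is the law of $X(0-)$.
\item[(3)] For a discounted solution in a noncompact $E$, a null set of times may have to be excluded from \eqref{mg}.
\end{itemize}
Section~\ref{sec:ex} shows that none of these can be omitted. For the long-term average problem with bounded $Bf$, none is used, and Theorem~\ref{thm:lta} gives the original statement unchanged.
\end{rem}

\subsection{Preliminary technical results}\label{sec:prelim}

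The first lemma is the only place where \eqref{pregen} enters.

\begin{lem}\label{lem:convex}
Let $(\mu_0,\mu_1)$ satisfy \eqref{adj}, and put $\bar Af(x)=\int Af(x,u)\eta_0(x,du)$ and $\bar Bf=\eta_1Bf$. Let $f\in\D^k$, let $Q\subset\RR^k$ be a closed cube containing $f(E)$, and let $\phi$ be a polynomial that is convex on $Q$. Then
\begin{equation}\label{convex}
\bar A\phi(f)\ge\nabla\phi(f)\cdot\bar Af\quad\rho\text{-a.e.},\qquad
\bar B\phi(f)\ge\min_{\xi\in Q}\nabla\phi(\xi)\cdot\bar Bf\quad\sigma\text{-a.e.}
\end{equation}
\end{lem}

\begin{proof}
Since $\phi(f(\cdot))-\phi(f(x))\ge\nabla\phi(f(x))\cdot(f(\cdot)-f(x))$, \eqref{pregen} gives $A\phi(f)(x,u)\ge\nabla\phi(f(x))\cdot Af(x,u)$. The same holds for $B$, and by continuity it holds at every $z\in Z_0$ with $x=\pi(z)$. Integrate against $\eta_0(x,\cdot)$ and $\eta_1(x,\cdot)$. At points of $Z\setminus Z_0$ no averaging takes place, and the second inequality in \eqref{convex} extends from $\U$ by continuity.
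\end{proof}

\begin{prop}\label{prop:compact}
Assume Conditions~\ref{cnd:gen} and~\ref{cnd:cost}. Let $(\mu_0^k,\mu_1^k)\in\mathcal P(\U)\times\mathcal M(Z)$ satisfy $\mu_0^kA^\alpha f+\mu_1^kBf\to0$ for each $f\in\D$, and suppose that
\[
\limsup_k\,(\mu_0^kc_0+\mu_1^kc_1)\le c<\infty,\qquad \limsup_k\,(\mu_0^kg_i+\mu_1^kh_i)\le k_i<\infty .
\]
Then some pair $(\mu_0,\mu_1)$ satisfies \eqref{adj}, $\mu_0c_0+\mu_1c_1\le c$, and $\mu_0g_i+\mu_1h_i\le k_i$ for all $i$.
\end{prop}

\begin{proof}
The masses are bounded by \eqref{Z}, and inf-compactness gives tightness. Let $(\mu_0,\mu_1)$ be a weak limit point. Lower semicontinuity gives the inequalities. The function $Bf$ is bounded and continuous. The function $A^\alpha f$ is continuous and bounded by a multiple of $1+c_0^\beta$ with $\beta<1$, so it is uniformly integrable. Hence \eqref{adj} holds in the limit.
\end{proof}

Besides textbook measure theory, we use two standard facts about general processes.

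\medskip\noindent
{\em Compactness}\/ \citep[Theorem 4]{MZ84}. Let $Y^n$ be uniformly bounded, real, c\`adl\`ag processes on a compact interval. Suppose each is the sum of a martingale and an adapted process whose expected total variation is bounded in $n$. Then a subsequence converges in distribution to a c\`adl\`ag process, for the topology of convergence in Lebesgue measure.

\medskip\noindent
{\em Dual optional projection}\/ \citep[Chapter VI, \S2]{DM82}. Let a filtration satisfy the usual conditions, and let $\Gamma$ be a random measure on $S\times\RR$ with finite expected mass on bounded time intervals. Then there is an almost surely unique adapted random measure $\Gamma'$ such that
\[
\EE\int H(t)g(y)\,\Gamma'(dy\times dt)=\EE\int H(t)g(y)\,\Gamma(dy\times dt)
\]
for all optional $H\ge0$ and Borel $g\ge0$. (The reference treats the increasing process $\Gamma(S\times\cdot)$. The $S$-coordinate is recovered by disintegration over the optional $\sigma$-field.)

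\section{Existence of stationary and discounted solutions}\label{sec:exist}

Once the controls have been averaged out, only the following data remain.

\begin{cnd}\label{cnd:abs}
$\D$ is as in Condition~\ref{cnd:gen}(i), $S$ is a standard Borel space, $\rho,\nu_0\in\mathcal P(E)$, $\sigma\in\mathcal M(S)$ and $\alpha\ge0$. The linear maps $\bar A:\D\to L^1(\rho)$ and $\bar B:\D\to L^1(\sigma)$ annihilate constants and satisfy \eqref{convex} and
\begin{equation}\label{adj2}
\rho\bar Af+\sigma\bar Bf=\alpha(\rho f-\nu_0f),\qquad f\in\D.
\end{equation}
\end{cnd}

We first make the spaces compact. Only the Borel structure of $S$ matters, so we may take $S=[0,1]$. The complement of the diagonal in $E\times E$ is Lindel\"of, so some sequence $e_1,e_2,\ldots\in\D$ with $|e_j|\le1$ separates points. The continuous injection $(e_j)$ identifies $E$, as a Borel space, with a Borel subset of $[-1,1]^{\mathbb N}$. Let $K$ be its closure; thus $K=E$ if $E$ is compact. The polynomials in the $e_j$ belong to $\D$ and are dense in $C(K)$. The set $K\setminus E$ is null for $\rho$ and $\nu_0$, so it does not matter how other functions are extended to it.

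Let $W=K\sqcup S$. Let $\mu$ be the measure on $W$ equal to $\rho$ on $K$ and to $\sigma$ on $S$, and let $Gf$ equal $\bar Af$ on $K$ and $\bar Bf$ on $S$. For $n\ge1$ define
\[
\tau_n=\frac1{n+\alpha},\qquad \nu_n=\frac{n\rho+\alpha\nu_0}{n+\alpha},\qquad L_nf=f\one_K-\tau_nGf .
\]
Then \eqref{adj2} reads
\begin{equation}\label{adj3}
\nu_nf=\mu L_nf,\qquad f\in\D .
\end{equation}
The next two lemmas show that this identity can be disintegrated over the starting point.

\begin{lem}\label{lem:max}
For $f_1,\dots,f_k\in\D$, we have $\nu_n(\max_jf_j)\le\mu(\max_jL_nf_j)$.
\end{lem}

\begin{proof}
Let $f=(f_1,\dots,f_k)$ take values in the cube $Q$. For a polynomial $\phi$ that is convex on $Q$, \eqref{adj3} and \eqref{convex} give
\[
\nu_n\phi(f)\le\int\big(\phi(f)-\tau_n\nabla\phi(f)\cdot\bar Af\big)\,d\rho+\tau_n\int\max_{\xi\in Q}\big(-\nabla\phi(\xi)\cdot\bar Bf\big)\,d\sigma .
\]
The inequality extends to every smooth convex $\phi$ on $\RR^k$: approximate $\phi$ in $C^2(Q)$ by polynomials, and add a vanishing multiple of $|\xi|^2$ to keep them convex.

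Take $\phi(\xi)=\varepsilon\log\sum_je^{\xi_j/\varepsilon}$, which is within $\varepsilon\log k$ of $\max_j\xi_j$. By convexity the first integrand is at most $\phi(f-\tau_n\bar Af)$. Since $\nabla\phi$ is a probability vector, the second is at most $\max_j(-\bar Bf_j)$. Let $\varepsilon\to0$.
\end{proof}

\begin{lem}\label{lem:kernel}
There is a finite kernel $R_n$ from $K$ to $W$, whose restriction $P_n$ to $K$ is a transition function, such that $\nu_nR_n\le\mu$, $\nu_nP_n=\rho$ and, for each $f\in\D$,
\begin{equation}\label{kernel}
P_nf-f=\tau_nR_nGf\qquad\nu_n\text{-a.e.}
\end{equation}
\end{lem}

\begin{proof}
The measures $\gamma$ on $K\times W$ with second marginal $\mu$ form a compact convex set $\mathcal C$. We claim that some $\gamma\in\mathcal C$ satisfies
\begin{equation}\label{coupling}
\int\varphi(x)L_nf(w)\,\gamma(dx\times dw)=\nu_n(\varphi f),\qquad\varphi\in C(K),\ f\in\D .
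\end{equation}
The left side is continuous on $\mathcal C$, because $L_nf$ is an $L^1(\mu)$-limit of continuous functions. So if the claim fails, finitely many of these equations have no common solution. Separating a point from a compact convex set in Euclidean space, we obtain finitely many $\varphi_j$ and $f_j$ such that the functions $f^x=\sum_j\varphi_j(x)f_j\in\D$ satisfy
\[
\sup_{\gamma\in\mathcal C}\int L_nf^x(w)\,\gamma(dx\times dw)<\int f^x(x)\,\nu_n(dx).
\]
Let $\{x_i\}$ be dense in $K$, and let $\gamma$ pair each $w$ with the first of $x_1,\dots,x_k$ that maximizes $L_nf^{x_i}(w)$. This choice and Lemma~\ref{lem:max} show that the supremum is at least
\[
\mu\big(\max_{i\le k}L_nf^{x_i}\big)\ge\nu_n\big(\max_{i\le k}f^{x_i}\big).
\]
As $k\to\infty$, the right side increases to $\nu_n(\sup_xf^x)\ge\int f^x(x)\nu_n(dx)$. This contradiction proves the claim.

Equation \eqref{coupling} extends to bounded Borel $\varphi$. It therefore survives if we delete the part of $\gamma$ lying over a $\nu_n$-null set that carries the singular part of its first marginal. What remains has the form $\nu_n(dx)R_n(x,dw)$, with $\nu_nR_n\le\mu$ and $R_nL_nf=f$ almost everywhere. This is \eqref{kernel}. Taking $f=1$ gives $P_n1=1$ almost everywhere, and everywhere after a change on a null set. Finally $\nu_nP_n\le\rho$, and both are probability measures.
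\end{proof}

Let $\ell$ be Lebesgue measure on $\RR$ if $\alpha=0$, and its restriction to $[0,\infty)$ if $\alpha>0$.

\begin{thm}\label{thm:exist}
Assume Condition~\ref{cnd:abs}. There exist an $E$-valued process $\{X(t):t\in\RR\}$, a random measure $\Gamma$ on $S\times\RR$, and a set $T\subset\RR$ with Lebesgue-null complement, with the following properties. For the completed, right-continuous filtration $\{\F_t\}$ generated by $X$, the process $X$ is progressive and $\Gamma$ is adapted. Moreover:
\begin{itemize}
\item[(a)] If $\alpha=0$, then $(X,\Gamma)$ is stationary, $X(t)$ has distribution $\rho$, and $\EE\Gamma=\sigma\times\ell$.
\item[(b)] If $\alpha>0$, then on $(-\infty,0)$ the measure $\Gamma$ vanishes and $X$ has a constant value $X(0-)$ with distribution $\nu_0$. In addition,
\[
\EE\int_0^\infty\alpha e^{-\alpha t}\one_{\{X(t)\in\cdot\}}\,dt=\rho,\qquad \EE\int_{[0,\infty)}\alpha e^{-\alpha t}\,\Gamma(\cdot\times dt)=\sigma .
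\]
\item[(c)] For $f\in\D$ and $s<t$ in $T$, we have $\EE[N_f(s,t)\mid\F_s]=0$, where
\[
N_f(s,t)=f(X(t))-f(X(s))-\int_s^t\bar Af(X(r))\,\ell(dr)-\int_{S\times(s,t]}\bar Bf\,d\Gamma .
\]
\end{itemize}
If $\alpha=0$ or $E$ is compact, then one can take $T=\RR$.
\end{thm}

\begin{proof}
{\em Step 1: Jump processes.}\/ Let $X^n$ be the Markov process in $K$ that jumps at rate $n$ according to $P_n$. If $\alpha=0$, then $\nu_n=\rho$ is invariant; take $X^n$ stationary on $\RR$ and put $\theta=\one_{(0,1)}$. If $\alpha>0$, start $X^n$ at time $0$ with distribution $\nu_0$, set $X^n(t)=X^n(0)$ for $t<0$, and put $\theta(t)=\alpha e^{-\alpha t}$. In both cases
\begin{equation}\label{occ}
\EE\int\theta(t)g(X^n(t))\,\ell(dt)=\nu_ng .
\end{equation}
Indeed, for $\alpha>0$ the left side is $\alpha\nu_0(\alpha+n-nP_n)^{-1}g$, while $\nu_nP_n=\rho$ gives $\nu_n(\alpha+n-nP_n)=\alpha\nu_0$.

Define a random measure on $W\times\RR$ by
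\[
\Pi^n(dw\times dt)=n\tau_nR_n(X^n(t),dw)\,\ell(dt).
\]
Since $n\tau_n\le1$ and $\nu_nR_n\le\mu$, \eqref{occ} gives $\EE\int\theta(t)\Pi^n(\cdot\times dt)\le\mu$. Each bounded interval $I$ therefore has a constant $\kappa_I$, independent of $n$, such that
\begin{equation}\label{dom}
\EE\int_I\one_{\{X^n(t)\in\cdot\}}\,\ell(dt)\le\kappa_I\nu_n,\qquad \EE\,\Pi^n(\cdot\times I)\le\kappa_I\mu .
\end{equation}
By \eqref{kernel}, the generator $G_n=n(P_n-1)$ of $X^n$ satisfies $G_nf=n\tau_nR_nGf$ almost everywhere. Hence
\[
N^n_f(s,t)=f(X^n(t))-f(X^n(s))-\int_{W\times(s,t]}Gf\,d\Pi^n
\]
is a martingale increment. For $s<t$ in $I$, the usual variance formula gives
\begin{equation}\label{L2}
\EE N_f^n(s,t)^2=\EE\int_s^t\big(G_n(f^2)-2fG_nf\big)(X^n(r))\,\ell(dr)\le\kappa_I\,\mu\big(|G(f^2)|+2\|f\|_\infty|Gf|\big).
\end{equation}

{\em Step 2: The limit.}\/ By \eqref{dom}, the Meyer--Zheng theorem applies to each coordinate $e_j(X^n)$ on each compact interval, and $\{\Pi^n\}$ is tight in the vague topology. Pass to a subsequence and use the Skorohod representation. Then, almost surely, $\Pi^n\to\Pi$ vaguely and $X^n\to X$ in measure on bounded intervals, where $X$ is c\`adl\`ag in $K$.

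If $\alpha=0$, the pair $(X,\Pi)$ is stationary, because time shifts are continuous. If $\alpha>0$, then on $(-\infty,0)$ the measure $\Pi$ vanishes and $X$ is constant with distribution $\nu_0$. Equation \eqref{occ} holds for $X$ with $\rho$ in place of $\nu_n$. By Fatou's lemma,
\begin{equation}\label{fatou}
\EE\int\theta(t)\,\Pi(\cdot\times dt)\le\mu,
\end{equation}
so $\Pi$ also satisfies a bound as in \eqref{dom}.

Choose a compact subset of $E$ whose complement has $(\rho+\nu_0)$-measure less than $\varepsilon$. During a bounded interval, $X^n$ and $X$ spend expected time $O(\varepsilon)$ outside this set, uniformly in $n$, and on it the topologies of $E$ and $K$ agree. Thus $X^n\to X$ in the metric of $E$, locally in $\PP\times dt$-measure. Along a further subsequence, $X^n(t)\to X(t)$ in $E$ almost surely for every $t$ in a set $T$ with null complement.

Remove from $T$ the countably many $t$ with $\EE\Pi(W\times\{t\})>0$. Remove also those $t$ at which $\F_t$ is larger than the completion $\mathcal G_t$ of $\sigma(X(r):r<t)$. These too are countably many, since the spaces $L^2(\F_t)\ominus L^2(\mathcal G_t)$ are mutually orthogonal subspaces of a separable Hilbert space.

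\smallskip
{\em Step 3: The martingale property.}\/ Let $s<t$ in $T$. For $g\in L^1(\mu)$,
\begin{equation}\label{conv}
\int_{W\times(s,t]}g\,d\Pi^n\to\int_{W\times(s,t]}g\,d\Pi\qquad\text{in probability.}
\end{equation}
For continuous $g$ this is vague convergence, and the general case follows from \eqref{dom} by approximation in $L^1(\mu)$.

If $g$ is a polynomial in the $e_j$, then $\nu_n|P_ng-g|\le\tau_n\mu|Gg|\to0$ by \eqref{kernel}. Hence, using \eqref{dom} again,
\[
\int_{K\times(s,t]}g\,d\Pi^n=n\tau_n\int_s^tP_ng(X^n(r))\,\ell(dr)\to\int_s^tg(X(r))\,\ell(dr)\qquad\text{in }L^1 .
\]
It follows that the restriction of $\Pi$ to $K\times\RR$ is $\delta_{X(r)}(dx)\ell(dr)$. Let $\Gamma$ be its restriction to $S\times\RR$.

Now \eqref{conv} with $g=Gf$ shows that $N_f^n(s,t)\to N_f(s,t)$ in probability, and by \eqref{L2} in $L^1$. For $g_j\in C(K)$ and $r_j<s$ in $T$,
\[
\EE\Big[N_f(s,t)\prod_jg_j(X(r_j))\Big]=\lim_n\EE\Big[N_f^n(s,t)\prod_jg_j(X^n(r_j))\Big]=0 .
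\]
Such products generate $\mathcal G_s=\F_s$ up to null sets, so (c) holds.

Suppose $\alpha=0$ or $E$ is compact. Then $f(X(\cdot))$ is right continuous in $L^1$. In the compact case this is because $f\in C(K)$. In the stationary case it is because every $X(t)$ has distribution $\rho$ and $C(K)$ is dense in $L^1(\rho)$. Approaching arbitrary $s$ and $t$ from above through $T$, we obtain (c) for all $s<t$.

\smallskip
{\em Step 4: Adjusting $\Gamma$.}\/ Replace $\Gamma$ by its dual optional projection for $\{\F_t\}$. This makes $\Gamma$ adapted and changes neither $\EE\Gamma$ nor (c). Being unique, the projection commutes with time shifts, so stationarity is kept.

By \eqref{fatou}, $\sigma'=\EE\int\theta(t)\Gamma(\cdot\times dt)\le\sigma$. We check that \eqref{adj2} also holds with $\sigma'$ in place of $\sigma$. For $\alpha=0$ this is the identity $\EE N_f(0,1)=0$. For $\alpha>0$, fix $s<0$ in $T$ and integrate $\EE N_f(s,t)=0$ against $\alpha e^{-\alpha t}dt$ over $t>0$; Fubini's theorem gives $\rho f-\nu_0f=\alpha^{-1}(\rho\bar Af+\sigma'\bar Bf)$.

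Consequently $(\sigma-\sigma')\bar Bf=0$ for every $f\in\D$. Adding $(\sigma-\sigma')\times\ell$ to $\Gamma$ thus leaves $N_f$ unchanged and gives (a) and (b).

Finally, replace $X(t)$ by a fixed point of $E$ whenever $X(t)\notin E$. For each $t\in T$ this is a change on a null set. The new process is progressive and generates the same filtration $\{\F_t\}$.
\end{proof}

\begin{coro}\label{cor:feedback}
Let $(\mu_0,\mu_1)$ satisfy \eqref{adj}. Then there is a solution $(X,\Lambda,\widetilde\Gamma)$ of the feedback form
\begin{equation}\label{feedback}
\Lambda_t=\eta_0(X(t),\cdot),\qquad\widetilde\Gamma(dz\times dt)=\int_S\eta_1(y,dz)\,\Gamma(dy\times dt).
\end{equation}
If $\alpha=0$, it is classical and stationary, and $(\mu_0^t,\mu_1^t)=(\mu_0,\mu_1)$ for every $t>0$. If $\alpha>0$, then $X(0-)$ has distribution $\nu_0$ and $(\mu_0^{\rm d},\mu_1^{\rm d})=(\mu_0,\mu_1)$.
\end{coro}

\begin{proof}
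By Lemma~\ref{lem:convex}, the averaged operators satisfy Condition~\ref{cnd:abs}. Take $(X,\Gamma)$ from Theorem~\ref{thm:exist}. Parts (a) and (b) identify the occupation measures, and in particular show that $\delta_{X(t)}\times\Lambda_t$ is carried by $\U$ almost everywhere. If $\alpha=0$, then $M_f(t)=N_f(0,t)$ with $X(0-):=X(0)$. If $\alpha>0$, then $M_f(t)=N_f(s,t)$ for any $s<0$. In either case (c) gives the martingale property.
\end{proof}

With $Z=\U$ the corollary needs only Condition~\ref{cnd:gen}. It then gives the existence results of \citet[Theorems 1.8 and 3.1]{KS17}, the second subject to Remark~\ref{rem:reading}.

\section{Long-term average control problem}\label{sec:lta}

\begin{thm}\label{thm:lta}
Assume Conditions~\ref{cnd:gen} and~\ref{cnd:cost}. The infimum of $J_0$ over solutions that meet the budget constraints is the value of the linear program
\begin{equation}\label{lp0}
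\begin{array}{ll}
\text{Minimize}&\mu_0c_0+\mu_1c_1\\[2pt]
\text{Subject to}&\mu_0Af+\mu_1Bf=0,\quad f\in\D,\\[2pt]
&\mu_0g_i+\mu_1h_i\le K_i,\quad i=1,\dots,m,\\[2pt]
&\mu_0\in\mathcal P(\U),\ \mu_1\in\mathcal M(Z).
\end{array}
\end{equation}
Every feasible pair is realized, with the same cost, by a stationary classical solution of the form \eqref{feedback} that meets the budget constraints. If the program is feasible, it has an optimal pair $(\mu_0^*,\mu_1^*)$, and the corresponding feedback controls $\eta_0^*$ and $\eta_1^*$ are optimal.
\end{thm}

\begin{proof}
Corollary~\ref{cor:feedback} with $\alpha=0$ realizes each feasible pair.

Conversely, take a solution that meets the constraints and has $J_0<\infty$. For large $t\in T$, the measure $\mu_1^t$ is finite by \eqref{Z}, and $Af$ is $\mu_0^t$-integrable by Condition~\ref{cnd:cost}(b). From $\EE M_f(t)=0$ we get
\[
|\mu_0^tAf+\mu_1^tBf|\le2\|f\|_\infty/t .
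\]
Proposition~\ref{prop:compact}, applied along a sequence $t\to\infty$ in $T$, gives a feasible pair of cost at most $J_0$. So the two values agree.

If the value is finite, Proposition~\ref{prop:compact} applied to a minimizing sequence gives an optimal pair. If it is infinite, any feasible pair is optimal. The solution that realizes an optimal pair is optimal.
\end{proof}

\section{Discounted control problem}\label{sec:disc}

\begin{thm}\label{thm:disc}
Assume Conditions~\ref{cnd:gen} and~\ref{cnd:cost}, and let $\alpha>0$ and $\nu_0\in\mathcal P(E)$. Consider the solutions with initial distribution $\nu_0$ that meet the budget constraints and have $J_\alpha<\infty$. Their discounted occupation measures are exactly the feasible pairs of finite cost for the linear program
\begin{equation}\label{lpa}
\begin{array}{ll}
\text{Minimize}&\alpha^{-1}(\mu_0c_0+\mu_1c_1)\\[2pt]
\text{Subject to}&\mu_0A^\alpha f+\mu_1Bf=0,\quad f\in\D,\\[2pt]
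&\mu_0g_i+\mu_1h_i\le\alpha K_i,\quad i=1,\dots,m,\\[2pt]
&\mu_0\in\mathcal P(\U),\ \mu_1\in\mathcal M(Z).
\end{array}
\end{equation}
In particular, the two problems have the same value. If the program is feasible, it has an optimal pair $(\mu_0^*,\mu_1^*)$, and the corresponding feedback controls \eqref{feedback} are optimal.
\end{thm}

\begin{proof}
Corollary~\ref{cor:feedback} realizes each feasible pair.

Conversely, for a solution as in the statement, $\mu_1^{\rm d}$ is finite by \eqref{Z} and $Af$ is $\mu_0^{\rm d}$-integrable by Condition~\ref{cnd:cost}(b). Integrating $\EE M_f(t)=0$ against $\alpha e^{-\alpha t}dt$ gives
\[
\mu_0^{\rm d}f-\nu_0f=\alpha^{-1}(\mu_0^{\rm d}Af+\mu_1^{\rm d}Bf),
\]
which is \eqref{adj}. The cost and the budgets agree by definition. An optimal pair is obtained from Proposition~\ref{prop:compact} as in Theorem~\ref{thm:lta}.
\end{proof}

\begin{rem}
The correspondence in Theorem~\ref{thm:disc} matches solutions whose singular actions lie in $\U$ with pairs for which $\mu_1$ is carried by $\U$. So, for the discounted criterion, the compactification is needed only to attain the minimum.
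\end{rem}

\section{Examples}\label{sec:ex}

The three examples correspond to the three items of Remark~\ref{rem:reading}. Each satisfies all the hypotheses of \citet{KS17}, with $\U=E\times U$ and no budget constraints.

\begin{example}[The compactification]
Let $E=\{0,1,2\}$ and $U=[0,\infty)$, let $\D$ contain all functions on $E$, and put
\[
Af(x)=\one_{\{x=1\}}(f(0)-f(1)),\qquad Bf(x,u)=\one_{\{x=0\}}\big(u(f(1)-f(0))+f(2)-f(0)\big).
\]
Take $\psi_B=c_1=1+u$ and $c_0=u+3\cdot\one_{\{x\ne1\}}$. If $\mu_1$ must live on $E\times U$, the test functions $\one_{\{2\}}$ and $\one_{\{1\}}$ force $\mu_1(x=0)=0$ and then $\mu_0(x=1)=0$. The long-term average program therefore has value $3$.

Now start at $1$, and at the $k$th jump to $0$ let $\Gamma$ put mass $1/(1+u_k)$ on the action $(0,u_k)$. At unit cost, the process moves at once to $2$ with probability $1/(1+u_k)$ and to $1$ otherwise. With the running control $u=0$, this classical solution has $J_0\le1+3\sum_k(1+u_k)^{-1}$, which is less than $3$ if $u_k$ grows quickly.

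For $\alpha=1$ and $\nu_0=\delta_1$, the same test functions show that a feasible pair on $E\times U$ costs at least $2-\mu_0(x=1)+\mu_1(x=0)$. The infimum is $1$, approached as $u\to\infty$. It is not attained, since $\mu_0(x=1)=1$ requires $\mu_1(x=0)>0$.
\end{example}

\begin{example}[The initial jump]
Let $E=\{0,1\}$, let $U$ be a point, and put $A=0$ and $Bf(x)=f(1)-f(x)$. Take $\alpha=1$, $\nu_0=\delta_0$, $c_0=2\cdot\one_{\{0\}}$ and $c_1=1$. A feasible pair with $\mu_0\{1\}=p$ has $\mu_1\{0\}=p$ and costs at least $2-p$. The value is $1$, and it is attained only with $p=1$. A classical solution has $\PP(X(t)=1)=\EE\Gamma(\{0\}\times(0,t])\to0$ as $t\downarrow0$, and hence $p<1$. So no classical solution is optimal.
\end{example}

\begin{example}[The exceptional times]
Let $E=\RR\setminus\{0\}$, with a complete metric for its usual topology, and let $U$ be a point. Let $\D$ consist of the trigonometric polynomials with rational frequencies. Put $Af=f'$, $B=0$, $\nu_0=\delta_{-1}$ and $c_0=c_1=|x|+|x|^{-1/2}$. The pair $\mu_0(dx)=\alpha e^{-\alpha(x+1)}\one_{\{x>-1\}}dx$, $\mu_1=0$ is feasible for \eqref{lpa} and has finite cost. If \eqref{mg} were a martingale at all times, then $\EE e^{i\lambda X(t)}=e^{i\lambda(t-1)}$ for all rational $\lambda$ and all $t\ge0$. This would give $X(1)=0\notin E$.
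\end{example}

\end{document}
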